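\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A direct splitting of K\"ahler--Ricci solitons]
{A Direct Splitting of K\"ahler--Ricci Solitons with Constant Scalar
Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete gradient K\"ahler--Ricci soliton
$\Ric+\nabla^2f=\lambda g$ with $\lambda\neq0$ and constant scalar
curvature. Hor\'acio, Li, Ou, Wu and Zhou showed that it is covered by
the product of a K\"ahler--Einstein manifold and $\mathbb C^{\ell}$. We
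give a short proof that does not pass through radial flatness or the
Petersen--Wylie structure theorem. If $S$ is the Hessian endomorphism of
$f/\lambda$, then $|\bar\partial S|$ is nonincreasing along each gradient
line of $f/\lambda$ and vanishes at the critical point from which the
line issues. So the Ricci tensor is parallel, and de Rham's theorem
gives the product.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ with a function $f$ is a gradient Ricci
soliton if
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\lambda g
\end{equation}
for a constant $\lambda$. We consider the nonsteady case $\lambda\neq0$,
which comprises shrinkers ($\lambda>0$) and expanders ($\lambda<0$). When
$g$ is K\"ahler, one speaks of a gradient K\"ahler--Ricci soliton.

The basic examples are the products $N\times\mathbb R^\ell$ with
$\Ric_N=\lambda g_N$ and $f=\frac\lambda2|x|^2$. These, and the flat
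vector bundles that they cover, are the \emph{rigid} solitons of Petersen
and Wylie \cite{PW}. They have constant scalar curvature, and a conjecture
of Cao asserts that no other complete shrinker does. The four-dimensional
case was settled by Cheng and Zhou \cite{CZ}; see \cite{LLOQWZ,H2} for
recent work in higher dimensions.

For K\"ahler metrics, Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG}
treated complex dimensions two and three. All dimensions were reached by
Hor\'acio \cite{H} and, for shrinkers, by Li, Ou, Wu and Zhou
\cite{LOWZ}. The joint paper of these five authors states the result in
the following form \cite[Theorem~1.1]{HLOWZ}, to which we have added the
formula for the potential.

\begin{theorem}\label{thm:main}
Suppose that $(M^{2m},g,f,J)$ is a complete connected gradient
K\"ahler--Ricci soliton with $\lambda\neq0$ whose scalar curvature $R$ is
constant. Then $R=2k\lambda$ for an integer $0\leq k\leq m$, and the
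universal cover of $M$ is holomorphically isometric to
\[
N^{2k}\times\mathbb C^{m-k},
\]
with $N$ a complete simply connected K\"ahler manifold,
$\Ric_N=\lambda g_N$, and $f=\frac\lambda2|z|^2+\mathrm{const}$, where
$z\in\mathbb C^{m-k}$. Thus $M$ is the quotient of this product by a free
and properly discontinuous group $\Gamma$ of holomorphic isometries, and
the soliton is rigid. For $\lambda>0$ the group $\Gamma$ is trivial.
\end{theorem}

The proofs in \cite{H,LOWZ,HLOWZ} all have two stages. The first shows
that the Ricci eigenvalues are $0$ and $\lambda$. The second deduces
radial flatness and appeals to \cite[Theorem~1.2]{PW}. It is that theorem
which produces the splitting. Its proof shows by a Riccati argument that
$f/\lambda$ is convex and that its minimum set is a totally geodesic
submanifold. It then identifies $M$ with the normal bundle of this
submanifold and recovers the metric from Jacobi fields.

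We keep the first stage and replace the whole of the second by one
inequality. For the Hessian endomorphism $S$ of $f/\lambda$ and
$V=\nabla f/\lambda$, it reads
\[
V|\bar\partial S|^2\leq0.
\]
Since $\bar\partial S$ vanishes wherever $V$ does, and every orbit of $V$
issues from such a point, $S$ is parallel. No information about the
structure of the critical set is needed, and the two signs of $\lambda$
are treated together. The soliton equation serves only to verify the
hypotheses of the next statement, which does not mention curvature.

\begin{theorem}\label{thm:criterion}
Let $u$ be a smooth real function on a complete connected K\"ahler
manifold $(M^{2m},g,J)$, and put $V=\nabla u$, $S=\nabla V$. Assume that
\begin{equation}\label{eq:H}
SJ=JS,\qquad SV=V,\qquad \tr S\ \text{is constant}.
\end{equation}
Then $\nabla S=0$. The universal cover of $M$ is holomorphically
isometric to a product $N^{2k}\times\mathbb C^{m-k}$ of K\"ahler
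manifolds, on which $u=\frac12|z|^2+\mathrm{const}$.
\end{theorem}

Several ingredients come from earlier work.
Proposition~\ref{prop:projection} is the first stage of
\cite{H,LOWZ,HLOWZ} in complex notation, and the use of the first four
traces there goes back to \cite[Remark~17]{FG}. The convergence of orbits
in Lemma~\ref{lem:orbit} is taken from the proof of
\cite[Lemma~4.1]{HLOWZ}. The use of Kobayashi's theorem to show that
$\Gamma$ is trivial follows \cite{LOWZ,HLOWZ}. The case $S=I$ of
Theorem~\ref{thm:criterion} is due to Tashiro \cite{T}, and holomorphic
gradients with geodesic orbits were studied on compact K\"ahler manifolds
by Derdzinski and Piccione \cite{DP}. What we add is
Proposition~\ref{prop:monotone} and its use to obtain the splitting.

Section~2 fixes notation and lists the classical results we quote.
Section~3 contains the two local computations, and Section~4 derives both
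theorems from them.

\section{Preliminaries}

Let $u$ be a real function on a K\"ahler manifold, and suppose that
$V=\nabla u$ and $S=\nabla V$ satisfy $SJ=JS$. Equivalently, the
components $V^k$ of $V$ in holomorphic coordinates are holomorphic, so
that the local flow $\Phi_t$ of $V$ consists of biholomorphisms. We extend
all tensors complex linearly and regard $S$ also as a Hermitian
endomorphism of $T^{1,0}M$. Its components are
\begin{equation}\label{eq:S}
S_{j\bar k}=\partial_j\partial_{\bar k}u,
\qquad
S_j^k=\partial_jV^k+\Gamma_{jl}^kV^l.
\end{equation}
Set
\[
T=\bar\partial S,
\qquad
T_{\bar ij}^k=\partial_{\bar i}S_j^k=\nabla_{\bar i}S_j^k,
\qquad
T_{\bar ij\bar k}=\nabla_{\bar i}S_{j\bar k}.
\]
The first formula in \eqref{eq:S} gives
$T_{\bar ij\bar k}=\partial_{\bar i}\partial_j\partial_{\bar k}u
-\overline{\Gamma_{ik}^l}\,S_{j\bar l}$, and the second gives
$T_{\bar ij}^k=(\partial_{\bar i}\Gamma_{jl}^k)V^l$. Therefore
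\begin{gather}
T_{\bar ij\bar k}=T_{\bar kj\bar i},\label{eq:sym}\\
T=0\quad\text{at every zero of }V.\label{eq:zero}
\end{gather}
Also, $\nabla_iS$ is the adjoint of $\nabla_{\bar i}S$, so $T=0$ implies
$\nabla S=0$.

The only soliton identity we need is the standard one,
\begin{equation}\label{eq:gradR}
\nabla R=2A(\nabla f),
\end{equation}
where $A$ is the Ricci endomorphism \cite[Lemma~2.5]{PW}. We also quote
two classical theorems.

\smallskip
\noindent\emph{De Rham \cite{dR}.} If the tangent bundle of a complete
simply connected Riemannian manifold is the orthogonal sum of two parallel
distributions, then the manifold is a Riemannian product with factors
tangent to them. If the metric is K\"ahler and the distributions are
$J$-invariant, then $J$, being parallel, splits as well.

\smallskip
\noindent\emph{Myers and Kobayashi \cite{K}.} A complete connected
K\"ahler manifold with $\Ric\geq\lambda g$, $\lambda>0$, is compact and
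simply connected.

\section{Two K\"ahler identities}

In this section we assume \eqref{eq:H}. Completeness is not used.

\begin{proposition}\label{prop:projection}
We have $S^2=S$ and $\nabla_VS=0$.
\end{proposition}

\begin{proof}
The equation $SV=V$ says that $S_{j\bar k}V^{\bar k}=\partial_ju$. Apply
$\nabla_{\bar i}$ and use \eqref{eq:sym}:
\[
V^{\bar k}\nabla_{\bar k}S_{j\bar i}+(S^2)_{j\bar i}=S_{j\bar i}.
\]
Adding this to its adjoint gives $\nabla_VS=2(S-S^2)$, and hence
\[
V(\tr S^p)=2p\,(\tr S^p-\tr S^{p+1}),\qquad p\geq1.
\]
Thus, if $\tr S^p$ is constant, then $\tr S^{p+1}$ equals the same
constant. By induction all these traces agree, and
$|S-S^2|^2=\tr(S^2-2S^3+S^4)=0$.
\end{proof}

\begin{proposition}\label{prop:monotone}
We have $V|T|^2\leq0$.
\end{proposition}

\begin{proof}
Since $\nabla V=S$, Proposition~\ref{prop:projection} gives
$\mathcal L_VS=\nabla_VS+[S,S]=0$. The maps $\Phi_t$ are therefore
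biholomorphisms preserving $S$, and so they preserve $T=\bar\partial S$.
That is,
\[
0=(\mathcal L_VT)(X,Y)
=(\nabla_VT)(X,Y)+T(SX,Y)+T(X,SY)-S\,T(X,Y).
\]
At a given point choose a unitary basis of $T^{1,0}M$ with $Se_i=s_ie_i$,
$s_i\in\{0,1\}$. Taking $X=\bar e_i$ and $Y=e_j$, we get
$(\nabla_VT)_{\bar ij\bar k}=(s_k-s_i-s_j)T_{\bar ij\bar k}$. By
\eqref{eq:sym}, the contributions of $s_k$ and $s_i$ cancel in the sum
\[
V|T|^2
=2\sum_{i,j,k}(s_k-s_i-s_j)|T_{\bar ij\bar k}|^2
=-2\sum_{i,j,k}s_j|T_{\bar ij\bar k}|^2\leq0.\qedhere
\]
\end{proof}

\section{The splitting}

\begin{lemma}\label{lem:orbit}
Let $V$ be a vector field with $\nabla_VV=V$ on a complete Riemannian
manifold. For each point $p$, the orbit $\Phi_t(p)$ exists for all
$t\leq0$ and converges to a zero of $V$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Since $V|V|^2=2|V|^2$, the orbit has speed $e^t|V(p)|$. Its backward half
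thus has length at most $|V(p)|$. By completeness it exists for all
$t\leq0$ and has a limit, at which $|V|=\lim_{t\to-\infty}e^t|V(p)|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $\nabla_VV=SV=V$. Given $p\in M$, let $q$ be the backward limit of
its orbit. Proposition~\ref{prop:monotone} and \eqref{eq:zero} give
\[
|T|(p)\leq|T|(q)=0.
\]
Hence $\nabla S=0$.

So $S$ is a parallel orthogonal projection commuting with $J$. By de
Rham's theorem the universal cover is a K\"ahler product $N^{2k}\times F$,
with $S=0$ on $TN$ and $S=I$ on $TF$. As $V=SV$ is tangent to $F$, the
lift of $u$ is a function on $F$, and its Hessian there is $g_F$.
Consequently $\Phi_t^*g_F=e^{2t}g_F$, and Lemma~\ref{lem:orbit} on $F$
yields
\[
|\Rm_F|(p)=e^{2t}|\Rm_F|(\Phi_t(p))\longrightarrow0
\qquad(t\to-\infty).
\]
Being flat, complete, simply connected and K\"ahler, $F$ is
$\mathbb C^{m-k}$. After a translation, $u=\frac12|z|^2+\mathrm{const}$.
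\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u=f/\lambda$, so that $S=I-A/\lambda$ by \eqref{eq:soliton}. The
Ricci endomorphism commutes with $J$, its trace $R$ is constant, and
$AV=0$ by \eqref{eq:gradR}. These are the three conditions \eqref{eq:H}.
Theorem~\ref{thm:criterion} gives the product
$N^{2k}\times\mathbb C^{m-k}$ and the form of $f$. Since
$A=\lambda(I-S)$, we have $\Ric_N=\lambda g_N$ and $R=2k\lambda$.

The deck group $\Gamma$ acts freely and properly discontinuously by
holomorphic isometries, and it preserves $f$. It therefore preserves $S$
and $|z|$, so it acts on the two factors separately, and unitarily on
$\mathbb C^{m-k}$. Its action on $N=N\times\{0\}$ is free and properly
discontinuous. Hence $M$ is a flat vector bundle over $N/\Gamma$, that is,
the soliton is rigid. If $\lambda>0$, then $N/\Gamma$ is a complete
K\"ahler manifold with $\Ric=\lambda g$, possibly a point. By the theorem
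of Myers and Kobayashi it is simply connected, so $\Gamma$ is trivial.
\end{proof}

\begin{remark}
The projection identity $A^2=\lambda A$ does not by itself split a
complete K\"ahler manifold. Apostolov, Dr\u{a}ghici and Moroianu
\cite{ADM} study K\"ahler metrics with two constant Ricci eigenvalues
through an associated almost K\"ahler structure, which in our notation is
$\pm J(2S-I)$. They prove a splitting theorem for compact manifolds with
nonnegative eigenvalues, and they exhibit irreducible homogeneous examples
with one negative and one zero eigenvalue. In the proof above, it is the
zeros of $V$ that exclude such examples.
\end{remark}

\begin{remark}
Theorem~\ref{thm:criterion} has no Riemannian analogue. Take a Euclidean
vector bundle with a nonflat metric connection over a closed Riemannian
manifold. Give its total space the connection metric, and let
$u(v)=\frac12|v|^2$. Then $V$ is the Euler field and $S$ is the vertical
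projection, so $SV=V$ and $\tr S$ is constant. But $S$ is not parallel,
because its kernel is not integrable. In particular, our argument does not
reprove the Riemannian results of \cite{PW,HLOWZ}.
\end{remark}

\end{document}
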